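\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}

\title{An Elementary Proof of the Lifespan Estimate for Quasilinear Wave Equations Outside of a Star-Shaped Obstacle in Four Space Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zha and Zhou proved the lifespan bound $T_\varepsilon\geq\exp(c/\varepsilon^2)$ for quasilinear wave equations outside of a star-shaped obstacle in $\R^4$, with a quadratic nonlinearity that may involve the undifferentiated solution. We give a short proof of this theorem from one multiplier identity. The solution itself is controlled by an $r^p$-weighted energy with $2-p$ of order $\varepsilon^2$, and the critical quadratic term is absorbed after one integration along outgoing light rays. No Fourier analysis, duality, fundamental solution or dyadic decomposition is needed.
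\end{abstract}

\noindent{\bf 2020 MR Subject Classification} 35L05; 35L20; 35L72.

\section{Introduction and Main Result}

Let $\K\subset\R^4$ be a compact, smooth obstacle, strictly star-shaped with respect to the origin. Thus, after a dilation,
\begin{equation}\label{obstacle}
\K=\{r\omega:\ \omega\in S^3,\ 0\leq r\leq\rho(\omega)\},\qquad \rho\in C^\infty(S^3),\quad 0<\rho<\tfrac12 .
\end{equation}
In the exterior domain $\Sigma=\R^4\setminus\K$ we consider the problem
\begin{equation}\label{problem}
\begin{cases}
\Box u=F(u,\partial u,\partial\nabla u), & (t,x)\in\R^+\times\Sigma,\\
u|_{\partial\K}=0,\\
u(0,\cdot)=\varepsilon f,\quad \partial_tu(0,\cdot)=\varepsilon g,
\end{cases}
\end{equation}
where $\Box=\partial_t^2-\Delta$, $\partial=(\partial_0,\dots,\partial_4)=(\partial_t,\nabla)$ and
\begin{equation}\label{F}
F=H(u,\partial u)+\gamma^{\alpha\beta}(u,\partial u)\partial_\alpha\partial_\beta u,
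\qquad \gamma^{\alpha\beta}=\gamma^{\beta\alpha},\quad \gamma^{00}=0 .
\end{equation}
Repeated indices $\alpha,\beta,\lambda$ are summed from $0$ to $4$. The functions $H$ and $\gamma^{\alpha\beta}$ are smooth near the origin, with $H(z)=O(|z|^2)$ and $\gamma^{\alpha\beta}(z)=O(|z|)$. The lifespan $T_\varepsilon$ is the supremum of the times $T$ for which \eqref{problem} has a smooth solution on $[0,T]\times\overline\Sigma$.

We recall what is known. Without an obstacle, H\"ormander \cite{Hormander} obtained $T_\varepsilon\geq\exp(c/\varepsilon)$. Li and Zhou \cite{LiZhou} raised this to $\exp(c/\varepsilon^2)$; see also Lindblad and Sogge \cite{LS}. By Takamura and Wakasa \cite{TW}, this order cannot be improved for $\Box u=u^2$. Outside of a star-shaped obstacle, the bound $\exp(c/\varepsilon)$ is due to Du, Metcalfe, Sogge and Zhou \cite{DMSZ}, and the bound $\exp(c/\varepsilon^2)$ to Zha and Zhou \cite{ZZ}. Wang \cite{Wang} later proved the latter bound for the nonlinearity $u^2$ on a large class of asymptotically flat space-times.

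The difficulty is to estimate $u$ rather than $\partial u$. Both \cite{ZZ} and \cite{Wang} do this through a linear estimate whose source term is measured in a weighted $L^2_tL^1_r$ norm. In \cite{ZZ}, the $L^\infty_tL^2_x$ part of that estimate comes from a Morawetz estimate in fractional Sobolev spaces, duality, Riesz potentials and a trace inequality. The $L^2_{t,x}$ part then requires a decomposition of the source, bounds for the fundamental solution, scaling and a dyadic summation. In \cite{Wang}, the tools are microlocal local energy estimates and weighted Littlewood--Paley theory.

We bypass this linear estimate and use instead the $r^p$-weighted multiplier of Dafermos and Rodnianski \cite{DR}, with $p$ close to $2$. Its flux through outgoing cones shows that, along each such cone, $r^{3/2}u$ differs from its value at the \emph{final} time by $O(r^{-1/2})$. In the quadratic term, we pair the final value with the flux, and the remainder with the space-time term of the same multiplier. Neither pairing loses a logarithm. The resulting inequality \eqref{bilinear}, which we have not found in the literature, is the new step.

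The other ideas are known. The $r^p$ method was applied to nonlinear equations by Yang \cite{Yang} and by Facci and Metcalfe \cite{FM}, among others. Closest to our use of it are Metcalfe and Rhoads \cite{MR} and Adamson, Metcalfe and Wang \cite{AMW}. They estimate the solution itself in three space dimensions by combining the method with Alinhac's ghost weight \cite{Alinhac}, Hardy inequalities along outgoing rays and the scaling vector field. The scheme of playing spatial decay against weighted space-time estimates (KSS estimates) is that of Keel, Smith and Sogge \cite{KSS}. Our treatment of derivatives and of the boundary follows Metcalfe and Sogge \cite{MS}, and our bootstrap norm is a condensed form of the one in \cite{ZZ}.

The data are said to satisfy the compatibility conditions to infinite order if all the functions $\partial_t^ju(0,\cdot)$, computed formally from \eqref{problem}, vanish on $\partial\K$. This is automatic if $f$ and $g$ vanish near $\partial\K$.

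\begin{theorem}[Zha and Zhou \cite{ZZ}]\label{main}
Let $\K$ and $F$ be as in \eqref{obstacle} and \eqref{F}. Let $f,g\in C^\infty(\overline\Sigma)$ have bounded support and satisfy the compatibility conditions to infinite order. Then there are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\leq\varepsilon_0$, problem \eqref{problem} has a unique solution $u\in C^\infty([0,T_\varepsilon)\times\overline\Sigma)$, and
\begin{equation}
T_\varepsilon\geq\exp\Big(\frac{c}{\varepsilon^2}\Big).
\end{equation}
\end{theorem}

In \cite{ZZ} the nonlinearity is truncated at quadratic order; keeping the higher order terms costs nothing here. The only results we quote are the local theory of \eqref{problem}, elliptic regularity and Sobolev embedding. In particular, the KSS estimate is proved below.

Section 2 fixes the notation and records the multiplier identity. Section 3 contains the estimate for the solution itself, and Section 4 the estimates that involve the obstacle. Theorem \ref{main} is proved in Section 5.

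\section{Some Notations and a Multiplier Identity}

Write $x=r\omega$ with $\omega\in S^3$, and set
\[
L_\pm=\partial_t\pm\partial_r,\qquad \Omega=(x_i\partial_j-x_j\partial_i)_{1\leq i<j\leq4},\qquad Z=(\partial,\Omega).
\]
Then $\Omega\cdot\Omega$ is the Laplacian of $S^3$, and $|\nabla w|^2=|\partial_rw|^2+r^{-2}|\Omega w|^2$. By $Z^\mu$ we mean a product of $|\mu|$ fields from $Z$, in any order. We put
\[
|w|_k=\sum_{|\mu|\leq k}|Z^\mu w|,\qquad Dw=\Big(\partial w,\frac wr\Big),\qquad
\|w\|_\omega=\Big(\int_{S^3}|w(t,r\omega)|^2d\omega\Big)^{1/2}.
\]
The last quantity is a function of $(t,r)$. The fields $Z$ commute with $\Box$, and each commutator $[Z,\partial]$ is a constant linear combination of the $\partial_\alpha$. Hence $|\partial w|_k$ is comparable to $\sum_{|\mu|\leq k}|\partial Z^\mu w|$.

Let $S_T=[0,T]\times\overline\Sigma$ and $\Sigma_s=\Sigma\cap\{r<s\}$. Fix $R\geq3$ such that $f=g=0$ for $r\geq R$. Throughout, $\delta$ and $T$ are parameters with
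\begin{equation}\label{range}
0<\delta\leq\tfrac12,\qquad T+R\leq e^{1/\delta}.
\end{equation}
Constants may depend on $\K,F,f,g,R$, but \emph{never on $\delta$, $T$ or $\varepsilon$}. Note that $1/r$ is bounded on $\Sigma$.

All our multipliers are built from the weight
\[
\theta(r)=r^{-\delta}+r^{-1/2},\qquad \kappa(r)=-\theta'(r)=\delta r^{-1-\delta}+\tfrac12r^{-3/2}.
\]
For $\min\rho\leq r\leq e^{1/\delta}$ we have $r^{-\delta}\geq e^{-1}$, and so
\begin{equation}\label{weight}
e^{-1}\leq\theta\leq C,\qquad r\kappa\leq\theta,\qquad r^{-3/2}+\delta r^{-1}\leq C\kappa .
\end{equation}
Define
\[
\|w\|_Y^2=\sup_{0\leq t\leq T}\|w(t)\|_{L^2(\Sigma)}^2+\|\kappa^{1/2}w\|_{L^2(S_T)}^2 .
\]
If $w$ vanishes for $r\geq t+R$, then \eqref{range} and \eqref{weight} give
\begin{equation}\label{Y}
\|r^{-3/4}w\|_{L^2(S_T)}+\delta^{1/2}\|r^{-1/2}w\|_{L^2(S_T)}\leq C\|w\|_Y .
\end{equation}

Given a smooth function $w$, let
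\[
\psi=r^{3/2}w,\qquad Q=\tfrac34|\psi|^2+|\Omega\psi|^2 .
\]
In polar coordinates, $r^{3/2}\Box w=L_+L_-\psi+r^{-2}(\frac34\psi-\Omega\cdot\Omega\psi)$. For any weight $a=a(r)$, the product rule therefore gives
\begin{equation}\label{identity}
\begin{split}
2aL_\pm\psi\; r^{3/2}\Box w
={}&L_\mp\big(a|L_\pm\psi|^2\big)+L_\pm\big(ar^{-2}Q\big)-\Omega\cdot\big(2ar^{-2}L_\pm\psi\,\Omega\psi\big)\\
&\pm a'|L_\pm\psi|^2\mp(ar^{-2})'Q .
\end{split}
\end{equation}
For vector-valued $w$ we sum this identity over the components.

\section{$L^\infty_tL^2_x$ and Weighted $L^2_{t,x}$ Estimates Away from the Obstacle}

We regard a quadratic term as a potential times the solution. The following lemma says that a potential $B$ is harmless if $r^{-1/2}B$ is small in $L^2_{t,x}$.

\begin{Lemma}\label{key}
There is a constant $\eta_1>0$ with the following property. Let $w$ be a smooth vector-valued function on $[0,T]\times\R^4$ which vanishes for $r\leq1$ and for $r\geq t+R$. Suppose that
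\[
|\Box w|\leq B\,\|w\|_\omega+G,\qquad \|r^{-1/2}B\|_{L^2(S_T)}\leq\eta_1,
\]
with nonnegative functions $B(t,x)$ and $G(t,x)$. Then
\begin{equation}\label{keyest}
\|w\|_Y+\|\Omega w\|_Y\leq C\|Dw(0)\|_{L^2(\Sigma)}+C\|r^{3/2}G\|_{L^2(S_T)} .
\end{equation}
\end{Lemma}

\begin{proof}
Consider the following functions of $(t,r)$, extended by zero to all real $r\leq1$:
\[
\Psi=\|\psi\|_\omega,\qquad p=\|L_+\psi\|_\omega,\qquad q=\Big(\int_{S^3}Q\,d\omega\Big)^{1/2}.
\]
Let $\Gamma_s=\{(t,t+s):0\leq t\leq T\}$ be an outgoing ray, and let $\iint$ denote integration over $[0,T]\times[1,\infty)$ with respect to $dr\,dt$. Set
\[
E=\sup_{0\leq t\leq T}\int q^2\,dr+\iint\big(\kappa q^2+rp^2\big)+\sup_{s\in\R}\int_{\Gamma_s}r^2p^2\,dt .
\]
This is finite, and the left side of \eqref{keyest} is at most $CE^{1/2}$.

Step 1. (Weighted energy) Take the upper sign and $a=r^2\theta$ in \eqref{identity}, and integrate over $S^3$:
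\[
L_-(r^2\theta p^2)+L_+(\theta q^2)+(r^2\theta)'p^2+\kappa q^2\leq Cr^{7/2}p\,\|\Box w\|_\omega .
\]
By \eqref{weight}, on the support of $w$ we have $\theta\geq e^{-1}$ and $(r^2\theta)'\geq r\theta$. Integrate over the region $0\leq t\leq\tau$, $r\geq t+s$, where $\tau\leq T$ and $s\in\R$; the choice $s=-T$ gives the whole slab. The top of the region contributes $\int\theta(r^2p^2+q^2)\,dr$. Since $L_+$ is tangent to $\Gamma_s$, the side contributes only $2\int r^2\theta p^2\,dt$. The term at $t=0$ is at most $C\|Dw(0)\|_{L^2}^2$ in size, because $w(0)$ vanishes for $r\geq R$. Taking suprema in $\tau$ and $s$, we obtain
\begin{equation}\label{energy}
E\leq C\|Dw(0)\|_{L^2}^2+C\iint r^{7/2}p\,\|\Box w\|_\omega .
\end{equation}

Step 2. (Integration from the final time) Let $(t,r)\in\Gamma_s$ with $r\geq1$. Integrate $L_+\psi$ along $\Gamma_s$ from $t$ to $T$. The Minkowski and Cauchy--Schwarz inequalities, together with $\int_t^\infty(\tau+s)^{-2}d\tau=1/r$, give
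\[
\Psi(t,r)\leq\Psi(T,T+s)+\int_t^Tp(\tau,\tau+s)\,d\tau\leq\Psi(T,T+s)+\Big(\frac Er\Big)^{1/2}.
\]
The first term on the right is constant on $\Gamma_s$. Since $dr\,dt=ds\,dt$ and $\Psi^2\leq\frac43q^2$, it follows that
\begin{equation}\label{bilinear}
\iint r^2p^2\Psi^2\leq2\int_\R\Psi(T,T+s)^2\Big(\int_{\Gamma_s}r^2p^2\,dt\Big)ds+2E\iint rp^2\leq5E^2 .
\end{equation}

Step 3. (Absorption) By the hypothesis on $\Box w$,
\[
r^{7/2}p\,\|\Box w\|_\omega\leq(rp\Psi)\big(r\|B\|_\omega\big)+(r^{1/2}p)\big(r^3\|G\|_\omega\big).
\]
Insert this in \eqref{energy}, and use the Cauchy--Schwarz inequality, \eqref{bilinear} and $dx=r^3dr\,d\omega$:
\[
E\leq C\|Dw(0)\|_{L^2}^2+CE\,\|r^{-1/2}B\|_{L^2(S_T)}+CE^{1/2}\|r^{3/2}G\|_{L^2(S_T)} .
\]
If $C\eta_1\leq\frac12$, this implies \eqref{keyest}.
\end{proof}

\section{Some Estimates in the Exterior Domain}

The three lemmas of this section are of a standard kind. We prove them in the form in which they will be used.

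\subsection{Energy and KSS Estimate}

The first is a version of the estimate of Metcalfe and Sogge \cite{MS}. The method goes back to Morawetz \cite{Morawetz} and to Rodnianski's appendix to \cite{Sterbenz}. Let $\Box_h=\Box+h^{\alpha\beta}\partial_\alpha\partial_\beta$, where the $h^{\alpha\beta}=h^{\beta\alpha}$ are smooth on $S_T$.

\begin{Lemma}\label{kss}
There is a constant $\eta_2>0$ with the following property. If $|h|+|\partial h|\leq\eta_2r^{-3/2}$, and if $w\in C^\infty(S_T)$ vanishes on $[0,T]\times\partial\K$ and for $r\geq t+R$, then
\begin{equation}\label{kssest}
\|Dw\|_Y\leq C\|Dw(0)\|_{L^2(\Sigma)}+C\|r^{3/4}\Box_hw\|_{L^2(S_T)} .
\end{equation}
\end{Lemma}

\begin{proof}
For $0\leq\tau\leq T$ put
\[
\mathcal E(\tau)=\int_\Sigma|Dw(\tau)|^2dx+\int_{S_\tau}\kappa|Dw|^2dx\,dt+\int_0^\tau\!\!\int_{\partial\K}|Dw|^2dS\,dt .
\]

Step 1. (The flat operator) Fix a constant $A$, independent of $\delta$, such that $m=A-2\theta\geq1+\theta$ on $\Sigma$. Let
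\[
Xw=A\partial_tw+m\Big(\partial_rw+\frac{3w}{2r}\Big).
\]
Add the identity \eqref{identity} with the upper sign and $a=A-\theta$ to the one with the lower sign and $a=\theta$. The result is
\begin{equation}\label{div}
2r^3\,Xw\,\Box w=\partial_tP^0+\partial_rP^r+\Omega\cdot J+W,
\end{equation}
where
\begin{align*}
P^0&=(A-\theta)|L_+\psi|^2+\theta|L_-\psi|^2+Ar^{-2}Q,\\
P^r&=-(A-\theta)|L_+\psi|^2+\theta|L_-\psi|^2+mr^{-2}Q,\\
J&=-2r^{-2}(A\partial_t\psi+m\partial_r\psi)\,\Omega\psi,\\
W&=\kappa|L_+\psi|^2+\kappa|L_-\psi|^2+2r^{-3}(m-r\kappa)Q .
\end{align*}
The quantity $|L_+\psi|^2+|L_-\psi|^2+r^{-2}Q$ is comparable to $r^3|Dw|^2$. By \eqref{weight}, so is $P^0$. Also $m-r\kappa\geq1$ and $\kappa\leq C/r$, whence $W\geq C^{-1}\kappa r^3|Dw|^2$.

On the boundary $r=\rho(\omega)$ we have $\psi=\partial_t\psi=0$ and $\Omega\psi=-\partial_r\psi\,\Omega\rho$. Therefore
\begin{align*}
\int_{S^3}\int_{\rho(\omega)}^\infty(\partial_rP^r+\Omega\cdot J)\,dr\,d\omega
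&=\int_{S^3}\big(-P^r+J\cdot\Omega\rho\big)\big|_{r=\rho}\,d\omega\\
&=\int_{S^3}m\big(|\partial_r\psi|^2+r^{-2}|\Omega\psi|^2\big)\big|_{r=\rho}\,d\omega .
\end{align*}
The last integrand equals $m\rho^3|Dw|^2$, and $\rho^3d\omega$ is comparable to $dS$. Integrating \eqref{div} with respect to $dr\,d\omega\,dt$, we conclude that
\begin{equation}\label{flat}
2\int_{S_\tau}Xw\,\Box w\,dx\,dt\geq C^{-1}\mathcal E(\tau)-C\mathcal E(0).
\end{equation}

Step 2. (The perturbation) In Cartesian coordinates $X=X^\lambda\partial_\lambda+\ell$, with
\[
|X^\lambda|+r|\partial X^\lambda|+r|\ell|+r^2|\partial\ell|\leq C .
\]
Thus $|Xw|\leq C|Dw|$ and $\partial_\alpha(Xw)=X^\lambda\partial_\lambda\partial_\alpha w+O(|Dw|/r)$. By the symmetry of $h$,
\begin{align*}
2Xw\,h^{\alpha\beta}\partial_\alpha\partial_\beta w
={}&\partial_\lambda\big(2Xw\,h^{\lambda\beta}\partial_\beta w-X^\lambda h^{\alpha\beta}\partial_\alpha w\,\partial_\beta w\big)\\
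&+O\big((|\partial h|+|h|/r)|Dw|^2\big).
\end{align*}
The field under the divergence is $O(\eta_2|Dw|^2)$, and the remainder is $O(\eta_2\kappa|Dw|^2)$. So the integral of this expression over $S_\tau$ is at most $C\eta_2(\mathcal E(\tau)+\mathcal E(0))$ in absolute value. For small $\eta_2$, \eqref{flat} therefore holds with $\Box_h$ in place of $\Box$. By the Cauchy--Schwarz inequality and $r^{-3/2}\leq2\kappa$,
\[
\mathcal E(\tau)\leq C\mathcal E(0)+C\mathcal E(\tau)^{1/2}\|r^{3/4}\Box_hw\|_{L^2(S_T)},
\]
which gives \eqref{kssest}.
\end{proof}

\subsection{Elliptic Estimate}

\begin{Lemma}\label{elliptic}
Let $N\geq1$, and let $v\in C^\infty(S_T)$ vanish on $[0,T]\times\partial\K$. Then at each time
\[
\sum_{|\mu|\leq N+1}\|\partial^\mu v\|_{L^2(\Sigma_2)}\leq C_N\sum_{j\leq N}\|D\partial_t^jv\|_{L^2(\Sigma_3)}+C_N\sum_{|\mu|\leq N-1}\|\partial^\mu\Box v\|_{L^2(\Sigma_3)} .
\]
\end{Lemma}

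\begin{proof}
Elliptic regularity \cite[Sections 8.3 and 8.4]{GT} states that if $\phi$ vanishes on $\partial\K$, $n\geq2$ and $2\leq s<s'$, then
\[
\|\phi\|_{H^n(\Sigma_s)}\leq C_{n,s,s'}\big(\|\Delta\phi\|_{H^{n-2}(\Sigma_{s'})}+\|\phi\|_{H^1(\Sigma_{s'})}\big).
\]
We claim that the right side in the lemma controls $\|\partial_t^jv\|_{H^n(\Sigma_s)}$ whenever $j+n\leq N+1$ and $2\leq s<3$. This is clear for $n=0,1$. For $n\geq2$ it follows from the case $n-2$, on taking $s<s'<3$ and $\phi=\partial_t^jv$, since $\Delta\phi=\partial_t^{j+2}v-\partial_t^j\Box v$.
\end{proof}

\subsection{Spatial Decay}

The embedding $H^2(S^3)\subset L^\infty(S^3)$ reads
\begin{equation}\label{sphere}
|v|\leq C\sum_{|\mu|\leq2}\|\Omega^\mu v\|_\omega\qquad(r\geq1).
\end{equation}
It yields the following weighted Sobolev inequality; compare \cite{Klainerman,KSS}.

\begin{Lemma}\label{decay}
If $v\in C^\infty(S_T)$ vanishes for large $r$, then
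\[
r^{3/2}|v(t,x)|\leq C\big\||v(t)|_3\big\|_{L^2(\Sigma)} .
\]
\end{Lemma}

\begin{proof}
For $r<1$ use $H^3(\Sigma_1)\subset L^\infty(\Sigma_1)$. For $r\geq1$ combine \eqref{sphere} with
\[
r^3\|\phi\|_\omega^2\leq2\int_{|y|\geq r}|\phi|\,|\partial_r\phi|\,dy,\qquad \phi=\Omega^\mu v,\quad|\mu|\leq2 .\qedhere
\]
\end{proof}

\section{Lifespan Estimate for Problem \eqref{problem}}

We use the following standard local facts; see \cite{ST}, and also the exposition in \cite[Section 9]{KSS2}, which is written for three dimensions. For small $\varepsilon$ we have $T_\varepsilon>0$, and the solution is unique. There are an integer $N_0$ and a number $\eta_0>0$, depending only on $\K$ and $F$, such that
\begin{equation}\label{continuation}
T_\varepsilon<\infty\quad\Longrightarrow\quad\sup_{0\leq t<T_\varepsilon}\sum_{|\mu|\leq N_0}\|\partial^\mu u(t)\|_{L^2(\Sigma)}\geq\eta_0 .
\end{equation}
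Moreover, since $F(0,0,\cdot)=0$, finite speed of propagation \cite[Chapter I]{Sogge} gives $u=0$ for $r\geq t+R$.

Fix $N=\max\{8,N_0\}$. For $T<T_\varepsilon$ and $\delta$ satisfying \eqref{range}, set
\[
U=|u|_N+|\partial u|_N,\qquad V=|u|_{N-3},\qquad M=M(T)=\|U\|_Y .
\]
The equation expresses all time derivatives of $u$ at $t=0$ through the data, so $\|U(0)\|_{L^2}\leq C\varepsilon$. We shall find constants $\sigma>0$ and $C_1$ such that
\begin{equation}\label{claim}
M\leq\sigma\delta^{1/2}\quad\Longrightarrow\quad M\leq C_1(\varepsilon+M^2).
\end{equation}

Assume that $M\leq\sigma\delta^{1/2}$, and let $h^{\alpha\beta}=-\gamma^{\alpha\beta}(u,\partial u)$. Lemma \ref{decay} and \eqref{Y} give
\begin{equation}\label{V}
V\leq CMr^{-3/2},\qquad \|r^{3/4}VU\|_{L^2(S_T)}\leq CM^2 .
\end{equation}
For small $\sigma$, it follows that $V\leq1$, that $(u,\partial u)$ stays in a fixed small ball, and that $|h|+|\partial h|\leq CV\leq\eta_2r^{-3/2}$. We also have
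\begin{equation}\label{product}
\sum_{|\mu|\leq N-1}|\Box Z^\mu u|+\sum_{|\mu|\leq N}|\Box_hZ^\mu u|\leq CVU .
\end{equation}
To see this, expand
\[
\Box Z^\mu u=Z^\mu F,\qquad \Box_hZ^\mu u=Z^\mu F-\gamma^{\alpha\beta}\partial_\alpha\partial_\beta Z^\mu u
\]
by Taylor's formula and the Leibniz rule. In the second expression the derivatives of order $|\mu|+2$ cancel. So each term arising in \eqref{product} is a bounded coefficient times two or more factors of the form $Z^\nu u$ or $Z^\nu\partial u$, with $|\nu|\leq N$. The orders of any two factors add up to at most $N+3$. Since $(N+3)/2<N-2$, every factor except one of highest order is bounded by $V\leq1$. The remaining factor is bounded by $U$.

Step 1. (Near the obstacle) The functions $\partial_t^ju$ vanish on the boundary. By Lemma \ref{kss}, \eqref{product} and \eqref{V},
\[
\sum_{j\leq N}\|D\partial_t^ju\|_Y\leq C(\varepsilon+M^2).
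\]
Let $U_0$ equal $U$ for $r\leq2$ and $0$ for $r>2$. On $\Sigma_3$ the weight $\kappa$ is comparable to $1$, and
\[
U\leq C\sum_{|\mu|\leq N+1}|\partial^\mu u|,\qquad \sum_{|\mu|\leq N-1}|\partial^\mu\Box u|\leq CMU .
\]
Taking the $L^\infty_t$ and $L^2_t$ norms in Lemma \ref{elliptic}, we get
\begin{equation}\label{near}
\|U_0\|_Y+\|U_0\|_{L^2(S_T)}\leq C(\varepsilon+M^2).
\end{equation}

Step 2. (Derivatives of the solution) Let $\chi(r)$ be smooth, with $\chi=0$ for $r\leq1$ and $\chi=1$ for $r\geq2$, and put $w_\mu=\chi Z^\mu u$. The commutators $[\Box_h,\chi]$ and $[\Box,\chi]$ are first order operators with bounded coefficients supported in $1\leq r\leq2$. Hence $|\Box_hw_\mu|\leq CVU+CU_0$ for $|\mu|\leq N$. Applying Lemma \ref{kss} to each $w_\mu$, and using \eqref{V} and \eqref{near}, we obtain
\begin{equation}\label{derivatives}
\big\||\partial u|_N\big\|_Y\leq\|U_0\|_Y+C\sum_{|\mu|\leq N}\|Dw_\mu\|_Y\leq C(\varepsilon+M^2).
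\end{equation}

Step 3. (The solution itself) Let $w$ be the vector $(w_\mu)_{|\mu|\leq N-1}$. For $r\geq2$ we have $V\leq C\|w\|_\omega$ by \eqref{sphere}, while for $r\leq2$ we have $VU\leq U_0$. So \eqref{product} gives
\[
|\Box w|\leq CU\,\|w\|_\omega+CU_0 .
\]
By \eqref{Y},
\[
\|r^{-1/2}U\|_{L^2(S_T)}\leq C\delta^{-1/2}M\leq C\sigma .
\]
This is the only place where $M$ has to be small compared with $\delta^{1/2}$. For small $\sigma$, Lemma \ref{key} applies with $B=CU$ and $G=CU_0$. Together with \eqref{near}, it yields
\begin{equation}\label{itself}
\|w\|_Y+\|\Omega w\|_Y\leq C(\varepsilon+M^2).
\end{equation}
The leftmost field in a product $Z^\mu$ of length $N$ is either a rotation or a derivative. Hence
\[
U\leq U_0+C\big(|\partial u|_N+|w|+|\Omega w|\big),
\]
and \eqref{claim} follows from \eqref{near}, \eqref{derivatives} and \eqref{itself}.

Step 4. (Choice of $\delta$) Enlarge $C_1$ so that $M(0)\leq C_1\varepsilon$. Since $\sigma$ and $C_1$ do not depend on $\delta$, we may take
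\[
\delta=(4C_1\varepsilon/\sigma)^2 .
\]
Let $\varepsilon$ be so small that $\delta\leq\frac12$, $16C_1^2\varepsilon\leq1$ and $e^{1/\delta}-R\geq e^{1/(2\delta)}$. By \eqref{claim}, $M(T)\leq4C_1\varepsilon$ implies $M(T)\leq2C_1\varepsilon$. As $M$ is continuous in $T$, it follows that
\[
M(T)\leq2C_1\varepsilon\qquad\text{for all }T<\min\{T_\varepsilon,\ e^{1/\delta}-R\}.
\]
For small $\varepsilon$, this bound and \eqref{continuation} rule out $T_\varepsilon\leq e^{1/\delta}-R$. Therefore
\[
T_\varepsilon\geq e^{1/(2\delta)}=\exp\Big(\frac c{\varepsilon^2}\Big),\qquad c=\frac{\sigma^2}{32C_1^2},
\]
and Theorem \ref{main} is proved. \qed

\end{document}
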